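\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{Exam}[theo]{Example}
\newtheorem{Def}[theo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ne}{\mathfrak{N}}
\newcommand{\Ev}{\mathfrak{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\KW}{\mathrm{KW}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\fib}{fib}
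\DeclareMathOperator{\codim}{codim}

\title{Witt groups of wonderful compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 19G12, 11E81, 14F42, 14H10, 14N20.}

\begin{document}

\begin{abstract}
We express the Witt groups of an arbitrary wonderful compactification in terms of its ``even nested sets'', and we determine the Witt ring of the moduli space $\Mb_{0,n}$ over a regular base. We then show that the twisted Witt groups of the spaces $\Mb_{0,n}$ over $\R$ contain torsion of every order. The same examples disprove a conjecture of Hennig on twisted Milnor--Witt cohomology. As in the work of Hudson--Martirosian--Xie on spinor varieties, each blow-up is controlled by the projective bundle formula on its exceptional divisor.
\end{abstract}
\maketitle

\section{Introduction}

The Witt groups $W^i(X,L)$ of a scheme, indexed by $i\in\Z/4$ and a line bundle $L$, form a cohomology theory which is not oriented; see \cite{Balmer} for a survey. One consequence is that a blow-up gives only a long exact sequence, where Chow groups and $K$-theory have a direct sum decomposition. The known computations over a general base mostly concern homogeneous varieties: projective bundles \cite{Ne,Walter}, quadrics \cite{Xie}, Grassmannians \cite{BC12}, spinor varieties \cite{HMX} and Lagrangian Grassmannians (Martirosian; see \cite{HX}). Here we consider the wonderful compactifications of De Concini--Procesi \cite{DP} and Li \cite{Li}, which are built from long sequences of blow-ups. They include the Fulton--MacPherson spaces \cite{FM} and the moduli spaces $\Mb_{0,n}$ of stable rational curves. Their Chow motives are known \cite{Li2}, but to our knowledge their Witt groups have not been computed.

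The closest results concern real points and sheaf cohomology. Etingof--Henriques--Kamnitzer--Rains \cite{EHKR} found the rational cohomology ring of $\Mb_{0,n}(\R)$. Rains \cite{Rains} computed the homology of the real wonderful models of linear arrangements, and discovered that it is governed by the subspaces of even codimension. By these two papers, all torsion in $H^*(\Mb_{0,n}(\R),\Z)$ has order two. Hennig \cite[Conjecture 3.2.2]{Hennig} proposed an algebraic counterpart for all twists. His conjecture says that, for every $n$ and every line bundle $L$, the group $H^i(\Mb_{0,n},\mathbf K^{MW}_j(L))$ over a field $\Bbbk$ is a direct sum of copies of $K^{MW}_{j-i}(\Bbbk)$ and of the kernel and the cokernel of $\eta$ in this degree. Liu--Peng \cite{LP} computed the cellular $\A^1$-homology of the wonderful models of linear arrangements over a field. They proved the conjecture for a few twists, including the trivial one, and for all twists when $n\le 6$.

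Our starting point is the idea of Hudson--Martirosian--Xie \cite{HMX}, who work in the Blow-up setup of \cite{BC}. They determine connecting homomorphisms by applying the projective bundle formula to the exceptional divisor, so that the outcome depends on the parity of the codimension. In particular, they see that their blow-up of odd codimension leaves the Witt groups unchanged. We apply this idea to all the centres of a wonderful compactification at once.

Let $\G$ be a building set of subvarieties of a smooth variety $X$ over a base $S$, and let $X_\G$ be its wonderful compactification (see Section \ref{sec:geometry}). For $\sigma\subset\G$, write $Z_\sigma$ for the intersection of the members of $\sigma$ and $U_\sigma$ for the complement of their union. Call a nested set \emph{even} if all its members have even codimension, and let $\Ev=\Ev(\G)$ be the poset of even nested sets, including the empty one. Witt groups are computed from an object $M(X,L)$ of the $\eta$-periodic motivic stable homotopy category, and we determine this object.

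\begin{theo}\label{thm:main}
For every line bundle $L$ on $X$ there is an equivalence
\[ M(X_\G,L)\simeq \lim_{\sigma\in\Ev} M(U_\sigma,L). \]
It gives a finite spectral sequence
\[ E_1^{-p,q}=\bigoplus_{\sigma\in\Ev,\ |\sigma|=p} W^{q-\codim Z_\sigma}(Z_\sigma,L\otimes\det N_{Z_\sigma})\ \Longrightarrow\ W^{q-p}(X_\G,L). \]
If all members of $\G$ have even codimension, then the restriction $W^i(X_\G,L)\to W^i(U_\G,L)$ is an isomorphism.
\end{theo}

For instance, the Fulton--MacPherson space of a variety of even dimension has the same Witt groups as the open configuration space. For linear arrangements the limit splits, and Theorem \ref{thm:linear} gives a closed formula.

Following \cite{EHKR}, let $\Lambda_n$ be the quotient of the exterior algebra over $\Z$ on symbols $\omega_{ijkl}$ of degree one, antisymmetric in distinct indices from $\{1,\dots,n\}$, by the relations
\begin{gather*}
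\omega_{ijkl}+\omega_{jklp}+\omega_{klpi}+\omega_{lpij}+\omega_{pijk}=0,\qquad \omega_{ijkl}\,\omega_{ijkp}=0,\\
\omega_{ijkl}\,\omega_{lpqi}+\omega_{klpq}\,\omega_{qijk}+\omega_{pqij}\,\omega_{jklp}=0 .
\end{gather*}
By \cite[Theorem 2.4]{EHKR} it is a free abelian group with Poincar\'e polynomial
\[ P_n(t)=\prod_{0\le r<(n-3)/2}\big(1+(n-3-2r)^2t\big). \]
Put $W^\tot(Y)=\bigoplus_{i\in\Z/4}W^i(Y)$.

\begin{theo}\label{thm:ring}
For $n\ge4$ there is an isomorphism of graded $W^\tot(S)$-algebras
\[ W^\tot(\Mb_{0,n})\cong W^\tot(S)\otimes_\Z\Lambda_n . \]
More generally, $R^*(\Mb_{0,n})\cong R^*(S)\otimes_\Z\Lambda_n$ for every homotopy commutative $\eta$-periodic motivic ring spectrum $R$.
\end{theo}

\begin{Exam}
For $\Mb_{0,7}$, a non-empty even nested set is a family of subsets of $\{1,\dots,6\}$ of one of four kinds. It contributes in degree $\codim Z_\sigma-|\sigma|$.
\[
\begin{array}{c|c|c|c|c}
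\sigma & \{123\} & \{123,\,456\} & \{123,\,12345\} & \{12345\}\\ \hline
\text{number} & 20&10&60&6\\
\text{degree} & 1&2&2&3
\end{array}
\]
The six generators of degree $3$ cancel against six of degree $2$. Over a field $\Bbbk$, the $W(\Bbbk)$-modules $W^0,W^1,W^2,W^3$ are free of ranks $1,20,64,0$. The classical Witt group $W^0(\Mb_{0,n})$ has rank one for $n\le9$ and rank $11026$ for $n=10$.
\end{Exam}

The twisted groups behave very differently.

\begin{theo}\label{thm:torsion}
Let $m\ge2$ and $n\ge 24m+10$; if $m=2$, then $n\ge34$ suffices. There is a line bundle $L$ on $\Mb_{0,n}$, defined over $\Z$, such that the Moore spectrum $\Sigma\one/m$ is a direct summand of $M(\Mb_{0,n},L)$. Over a perfect field $\Bbbk$ of characteristic $\neq2$, the module $W(\Bbbk)/m$ is a direct summand of both
\[ W^2(\Mb_{0,n},L)\qquad\text{and}\qquad H^2(\Mb_{0,n},\mathbf W(L)). \]
In particular, Hennig's conjecture is false.
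\end{theo}

Theorem \ref{thm:main} goes beyond \cite{Rains} and \cite{LP} in that the arrangement need not be linear, the base need not be a field, and the result is a stable homotopy type. The last point matters for Witt groups, which are in general not sums of sheaf cohomology groups (Remark \ref{rmk:lens}). Our argument differs from that of \cite{HMX} in that we do not compute the connecting homomorphisms one at a time. They are all encoded in one diagram of partial blow-ups.

For Theorem \ref{thm:torsion} we twist by disjoint boundary divisors whose normal bundles have vanishing Thom spectra. The connecting homomorphism then becomes a restriction map, and its cokernel in degree one contains the first homology of a two-dimensional complex that we may prescribe. We do not compute the Witt groups for every twist, and we do not know the least $n$ for which the conjecture fails. By \cite{LP} and Theorem \ref{thm:torsion}, it lies between $7$ and $34$.

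\medskip
\noindent\textbf{Convention.} The base $S$ is connected, regular, separated and noetherian of finite Krull dimension. Whenever Witt groups appear, $2$ is invertible on $S$. A \emph{variety} is a smooth separated $S$-scheme of finite type whose geometric fibres are irreducible. We write $N_Z$ for the normal bundle of $Z$, and $\PS(E)$ for the bundle of lines in $E$.

\section{Geometry of wonderful compactifications}\label{sec:geometry}

\subsection{Building sets}

\begin{Def}[cf.\ \cite{DP,Li}]
Let $\G$ be a finite set of closed subvarieties of a variety $X$, all different from $X$. A \emph{flat} is a non-empty scheme-theoretic intersection $Z_\sigma$ with $\sigma\subset\G$; this includes $Z_\emptyset=X$. The minimal members of $\G$ containing a flat $Z$ are its \emph{factors}, and they form a set $\fac(Z)$. We call $\G$ a \emph{building set} if every flat is a variety and is the transversal intersection of its factors. A subset $\sigma\subset\G$ is \emph{nested} if $Z_\sigma\neq\emptyset$ and $\tau=\fac(Z_\tau)$ for every antichain $\tau\subset\sigma$.
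\end{Def}

The nested sets form a simplicial complex $\Ne(\G)$, which we view as a poset containing $\emptyset$. Transversality means that $N_Z^\vee=\bigoplus_{C\in\fac(Z)}N_C^\vee|_Z$. The conormal bundle of any member containing $Z$ restricts to a non-zero subbundle of this sum, which gives two facts.
\begin{itemize}
\item[(F1)] A member of $\G$ containing $Z$ contains exactly one factor of $Z$.
\item[(F2)] If $\tau\subset\fac(Z)$, then $\tau=\fac(Z_\tau)$.
\end{itemize}
A nested set is itself a building set, and all its subsets are nested. Building sets pull back along smooth morphisms of varieties with geometrically irreducible fibres, and the nested sets are unchanged.

Let $A$ be a maximal member of a building set $\G$. Put
\[ \G'=\G\setminus\{A\},\qquad \G^A=\{A\cap B: B\in\G',\ A\cap B\ne\emptyset\}. \]
The \emph{link} of $A$ consists of those $\tau\subset\G'$ for which $\tau\cup\{A\}$ is nested. For such $\tau$ put $\tau^A=\{A\cap B:B\in\tau\}$.

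\begin{lem}\label{lem:link}
The set $\G'$ is a building set in $X$, and $\Ne(\G')=\{\sigma\in\Ne(\G):A\notin\sigma\}$. The set $\G^A$ is a building set in $A$, and $\tau\mapsto\tau^A$ is an isomorphism from the link of $A$ onto $\Ne(\G^A)$.
\end{lem}

\begin{proof}
Let $Z$ be a flat of $\G'$. As $A$ is maximal, each member of $\G'$ containing $Z$ contains a $\G$-factor other than $A$. So $Z$ is the intersection of the factors other than $A$, and by transversality $A\notin\fac(Z)$. This proves the first assertion.

Let $B\in\G'$ meet $A$. For the same reason each factor of $A\cap B$ lies in $A$ or in $B$, so by (F1) there are at most two. If there is one, then $A\cap B$ is a vertex of the link. If there are two, they are $A$ and $B$, because $\codim(A\cap B)\le\codim A+\codim B$; then $B$ is a vertex of the link. Hence $B\mapsto A\cap B$ maps the vertices of the link onto $\G^A$. For vertices $B,B'$ we have $\fac(A\cap B)\subset\{A,B\}$, so $A\cap B\subset B'$ implies $B\subset B'$. Thus this map is an isomorphism of posets.

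Let $Z$ be a flat of $\G^A$ and $C\in\fac(Z)\setminus\{A\}$. By minimality of $C$, either $C\subset A$ or $A\cap C\notin\G$, so $C$ is a vertex of the link. The minimal members of $\G^A$ containing $Z$ are therefore the intersections $A\cap C$ for these $C$. They meet transversally in $A$ with intersection $Z$, since $N_A^\vee|_Z$ lies in a single summand of $N_Z^\vee$. So $\G^A$ is a building set.

It follows that, for a set $\tau$ of vertices with $A\cap Z_\tau\ne\emptyset$, the set $\tau^A$ is nested if and only if $\tau'=\fac(A\cap Z_{\tau'})\setminus\{A\}$ for every antichain $\tau'\subset\tau$. This condition says that $\tau'=\fac(Z_{\tau'})$ if some member of $\tau'$ lies in $A$, and that $\tau'\cup\{A\}=\fac(A\cap Z_{\tau'})$ otherwise. By (F2) it holds for all $\tau'$ exactly when $\tau\cup\{A\}$ is nested.
\end{proof}

\subsection{The Blow-up setup}

The \emph{wonderful compactification} $X_\G$ is the blow-up of $X$ along the product of the ideals of the members of $\G$, cf.\ \cite[Theorem 1.3]{Li}. It is final among the $X$-schemes on which all members become effective Cartier divisors. In particular there are compatible morphisms $X_\G\to X_\sigma\to X_\tau$ for $\tau\subset\sigma\subset\G$, and $U_\sigma$ is open in $X_\sigma$.

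Let $A$ be a maximal member and put $P=\PS(N_A)$. Write $\G^P$ and $\tau^P$ for the pullbacks of $\G^A$ and $\tau^A$ to $P$. By flat base change, $P_{\G^P}=A_{\G^A}\times_AP$.

\begin{Prop}\label{prop:blowup}
The scheme $X_\G$ is a variety. It is the blow-up of $X_{\G'}$ along $A_{\G^A}$, with exceptional divisor $P_{\G^P}$:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{P_{\G^P}\ar[r]\ar[d]&X_\G\ar[d]\\ A_{\G^A}\ar[r]&X_{\G'}.}}
\end{equation}
These squares are natural for inclusions of building sets having $A$ as a maximal member.
\end{Prop}

\begin{proof}
Number the members $A_1,\dots,A_r=A$ so that $A_j\subset A_i$ implies $j\le i$. Let $X_0=X$, and let $X_j$ be the blow-up of $X_{j-1}$ along the strict transform of $A_j$. Suppose inductively that $X_{j-1}$ and the strict transforms $\tilde A_i\subset X_{j-1}$, for $i\ge j$, are varieties whose formation commutes with base change in $S$.

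Let $i>j$. By \cite[2.6(i), 2.8 and 2.12]{Li}, in each geometric fibre $\tilde A_i$ either contains $\tilde A_j$ or meets it transversally, possibly in the empty set. The first case occurs exactly when $A_j\subset A_i$, and then the containment holds over $S$. Transversality can be checked on fibres. So the same alternative holds over $S$. In both cases the next strict transform of $\tilde A_i$ is its blow-up along a smooth centre, and the induction continues. Moreover, the ideal of $\tilde A_i$ pulls back to the ideal of the next strict transform, multiplied in the first case by the ideal of the exceptional divisor.

Thus the ideal of $A_j$ pulls back on $X_{j-1}$ to the ideal of $\tilde A_j$ times an invertible ideal, and $X_j=X_{\{A_1,\dots,A_j\}}$. The strict transform of $A$ in $X_{\G'}$ is the blow-up of $A$ along the restricted ideal, which is $A_{\G^A}$. Finally, $X_\G$ is closed in $X_{\G'}\times_X\mathrm{Bl}_AX$, naturally in $\G$. So the exceptional divisor is closed in $A_{\G^A}\times_AP$. Both are projective bundles of the same rank over $A_{\G^A}$, hence they coincide.
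\end{proof}

\subsection{The moduli space}\label{sec:moduli}

Let $n\ge4$, and let $V$ be the quotient of $\A^{n-1}$ by the diagonal line. For $I\subset\{1,\dots,n-1\}$ with $|I|\ge2$, let $\Delta_I\subset V$ be the subspace where the coordinates in $I$ agree. It has codimension $|I|-1$. These subspaces form a building set $\B$. Its flats correspond to the partitions of $\{1,\dots,n-1\}$, and a family of subsets is nested when any two of them are disjoint or comparable. We use the following standard facts, which hold over $\Z$.

\begin{itemize}
\item[(M1)] The variety $V_\B$ is the total space of the tangent line bundle $\mathbb T_n$ at the last marked point over $\Mb_{0,n}$. The zero section is the preimage of the origin. This is Kapranov's construction \cite{Kapranov}; see also \cite[\S4.3]{DP} and \cite[\S6.2]{Hassett}.
\item[(M2)] For $F\subset\{1,\dots,n\}$ with $2\le|F|\le n-2$ there is a boundary divisor $D_F\cong\Mb_{0,F\cup*}\times\Mb_{0,F^c\cup*}$. Its normal bundle is the tensor product of the two tangent lines at $*$. The divisors $D_F$ and $D_{F'}$ are disjoint if $F$ and $F'$ \emph{cross}, that is, if each of $F,F^c$ meets each of $F',F'^c$. See \cite{Knudsen,Keel}.
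\item[(M3)] Let $\phi_{ijkl}:\Mb_{0,n}\to\Mb_{0,4}=\PS^1$ be the cross-ratio. If exactly two of the indices lie in $F$, its restriction to $D_F$ is constant with value $0$, $1$ or $\infty$. Otherwise it is the cross-ratio on the factor carrying at least three of the indices, with any remaining index replaced by $*$.
\end{itemize}

\section{Witt groups of wonderful compactifications}

\subsection{Some preliminary results}

We work in the stable $\infty$-category $\mathrm{SH}(S)[\eta^{-1}]$, in which the Hopf map $\eta:\A^2\setminus0\to\PS^1$ is invertible. Its unit is $\one$, and limits and fibres are meant in the homotopical sense. For a smooth $S$-scheme $Y$ put $M(Y)=\Sigma^\infty_+Y$. For a vector bundle $E$ on $Y$, let $\Th(E)$ be the cofibre of $M(E\setminus0)\to M(Y)$. Inverting $\eta$ identifies $\Th(\SO_S)$ with $\Sigma\one$, and we put $M(Y,L)=\Sigma^{-1}\Th(L)$. For a spectrum $R$ we write $R^i(-)=[-,\Sigma^iR]$.

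\begin{theo}[Localization]\label{thm:MV}
The functor $M$ is homotopy invariant and satisfies Zariski descent. Let $Z\subset Y$ be a closed embedding of smooth $S$-schemes. Then there is a cofibre sequence $M(Y\setminus Z)\to M(Y)\to\Th(N_Z)$, and the natural map
\[ \fib\big(M(\PS(N_Z))\to M(Z)\big)\longrightarrow\fib\big(M(\mathrm{Bl}_ZY)\to M(Y)\big) \]
is an equivalence.
\end{theo}

See \cite[\S3, Theorem 2.23, Proposition 2.29 and Remark 2.30]{MV}.

\begin{theo}[Representability]\label{thm:KW}
There is a commutative ring spectrum $\KW$ in $\mathrm{SH}(S)[\eta^{-1}]$ such that $\KW^i(\Th(E))\cong W^{i-c}(Y,\det E)$ for $E$ of rank $c$. In particular $\KW^i(M(Y,L))\cong W^i(Y,L)$. Over a perfect field, the groups $H^i(Y,\mathbf W(L))$ are represented in the same way.
\end{theo}

For Witt groups this is \cite{Hornbostel,CHN} together with d\'evissage \cite{Gille}. For the Witt sheaf see \cite{Morel}. The next result lifts the projective bundle formula of \cite{Ne,Walter}. It is due to Ananyevskiy \cite{An} and Haution \cite{Haution}, and we include a short proof.

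\begin{theo}[Projective bundles]\label{thm:pb}
Let $E$ be a vector bundle of rank $c>0$ on $Y$.
\begin{itemize}
\item[(a)] If $c$ is odd, then $M(\PS(E))\to M(Y)$ is an equivalence.
\item[(b)] If $c$ is even, then $\Th(\SO_{\PS(E)}(-1))=0$, and $\Th(E)$ is naturally the cofibre of $M(\PS(E))\to M(Y)$.
\end{itemize}
\end{theo}

\begin{proof}
Both claims in (b) say that $M(E\setminus0)\to M(\PS(E))$ is an equivalence. By descent we may assume that $E$ is trivial, and then that $Y=S$. A Thom spectrum does not change when an extension of bundles is replaced by the direct sum. Nor does it change when a summand of rank one is replaced by its dual, since the complements of the two zero sections are isomorphic over the base.

The complement of a line in $\PS^{2r}$ is a vector bundle over $\PS^{2r-2}$. So the cofibre of $M(\PS^{2r-2})\to M(\PS^{2r})$ is $\Th(\SO_{\PS^1}(1)^{2r-1})$. By the sequence $0\to\SO(-1)\to\SO^2\to\SO(1)\to0$, this is a suspension of $\Th(\SO_{\PS^1}(-1))$. The latter is the cofibre of $\eta$ and vanishes. This proves (a). Then $\Th(\SO_{\PS^{2r-1}}(\pm1))$ is the cofibre of $M(\A^{2r})\to M(\PS^{2r})$, which is zero.
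\end{proof}

Consequently $M(\mathrm{Bl}_ZY)\to M(Y)$ is an equivalence if $Z$ has odd codimension, and $M(Y\setminus Z)\to M(\mathrm{Bl}_ZY)$ is an equivalence if $Z$ has even codimension.

\subsection{Two special cases}

\begin{Prop}\label{prop:even}
If all members of $\G$ have even codimension, then $M(U_\G)\to M(X_\G)$ is an equivalence.
\end{Prop}

\begin{proof}
We use induction on $|\G|$, for all $X$ at once. Let $A$ be a maximal member. All flats have even codimension, so the induction hypothesis applies to $\G'$, $\G^A$ and $\G^P$. Let $N$ be the normal bundle of $A_{\G^A}$ in $X_{\G'}$. Since $A_{\G^A}\cap U_{\G'}=U_{\G^A}$, there is a map of cofibre sequences
\[ \xymatrix{M(U_\G)\ar[r]\ar[d]&M(U_{\G'})\ar[r]\ar[d]^{\simeq}&\Th(N|_{U_{\G^A}})\ar[d]\\
M(X_{\G'}\setminus A_{\G^A})\ar[r]&M(X_{\G'})\ar[r]&\Th(N).} \]
We have $\PS(N)=P_{\G^P}$ by Proposition \ref{prop:blowup}. By Theorem \ref{thm:pb}(b), the right vertical map is induced on cofibres by the equivalences $M(U_{\G^P})\to M(P_{\G^P})$ and $M(U_{\G^A})\to M(A_{\G^A})$. Hence the left vertical map is an equivalence. So is $M(X_{\G'}\setminus A_{\G^A})\to M(X_\G)$, because the last centre has even codimension.
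\end{proof}

For a nested set $\sigma$, consider the total fibre
\[ \Phi(X,\sigma)=\fib\Big(M(X_\sigma)\to\lim_{\tau\subsetneq\sigma}M(X_\tau)\Big). \]

\begin{Prop}\label{prop:odd}
If a member of $\sigma$ has odd codimension, then $\Phi(X,\sigma)=0$.
\end{Prop}

\begin{proof}
We use induction on $|\sigma|$. Write $\sigma=\tau\sqcup\{A\}$ with $A$ maximal. Compute the total fibre by first taking fibres in the direction of $A$. The squares \eqref{eq:square} and Theorem \ref{thm:MV} give
\[ \Phi(X,\sigma)\simeq\fib\big(\Phi(P,\tau^P)\to\Phi(A,\tau^A)\big). \]
If $A$ has odd codimension, this map is an equivalence by Theorem \ref{thm:pb}(a). Otherwise some $B\in\tau$ has odd codimension. The codimension of $A\cap B$ in $A$ is $\codim B$ or $\codim B-\codim A$, hence odd. Then both terms vanish by induction.
\end{proof}

\subsection{Preparation for the general case}

The next statement does not need $\eta$ to be invertible. It is a counterpart of Li's decomposition of the Chow motive \cite{Li2} which also records the attaching maps.

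\begin{Prop}\label{prop:limit}
The map $M(X_\G)\to\lim_{\sigma\in\Ne(\G)}M(X_\sigma)$ is an equivalence.
\end{Prop}

\begin{proof}
We use induction on $|\G|$, the case $\G=\emptyset$ being trivial. For a maximal member $A$, consider the square
\[ \xymatrix{M(X_\G)\ar[r]\ar[d]&\lim_{\Ne(\G)}M(X_\sigma)\ar[d]\\ M(X_{\G'})\ar[r]^-{\simeq}&\lim_{\Ne(\G')}M(X_\sigma).} \]
It suffices to compare the vertical fibres. The left one is $\fib\big(M(P_{\G^P})\to M(A_{\G^A})\big)$.

The complex $\Ne(\G)$ is the union of $\Ne(\G')$ and the star of $A$, and these meet in the link. As a poset the star is the product of the link with $\{0<1\}$, so the limit over the star is the limit of $M(X_{\tau\cup\{A\}})$ over the link. Hence the right vertical fibre is
\[ \lim_\tau\,\fib\big(M(X_{\tau\cup\{A\}})\to M(X_\tau)\big)\simeq\lim_\tau\,\fib\big(M(P_{\tau^P})\to M(A_{\tau^A})\big), \]
where $\tau$ runs over the link. By Lemma \ref{lem:link} the link is $\Ne(\G^A)=\Ne(\G^P)$. The induction hypothesis for $\G^A$ and $\G^P$ now shows that the map of fibres is an equivalence.
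\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Build $\Ne(\G)$ from the subcomplex $\Ev$ by adding the remaining nested sets one at a time, in order of increasing size. When $\sigma$ is added, the map from the new limit of the $M(X_\tau)$ to the old one has fibre $\Phi(X,\sigma)$. This is zero by Proposition \ref{prop:odd}. With Propositions \ref{prop:limit} and \ref{prop:even} we obtain equivalences
\begin{equation}\label{eq:zigzag}
M(X_\G)\xrightarrow{\ \simeq\ }\lim_{\sigma\in\Ev}M(X_\sigma)\xleftarrow{\ \simeq\ }\lim_{\sigma\in\Ev}M(U_\sigma).
\end{equation}
Apply this also to the pullback of $\G$ to $L\setminus0$, and take cofibres. This gives the first assertion. The last assertion follows from Proposition \ref{prop:even} in the same way.

For a flat $Z$, let $Q(Z)$ be the cofibre of $M(X\setminus Z,L)\to M(X,L)$. Then $Q$ is a functor on the poset of flats ordered by reverse inclusion, and $Q(Z)\simeq\Sigma^{-1}\Th(N_Z\oplus L|_Z)$. By Mayer--Vietoris, $M(U_\sigma,L)$ is the fibre of $Q(X)\to\lim_{\emptyset\ne\tau\subset\sigma}Q(Z_\tau)$, naturally in $\sigma$. A simplicial complex is the homotopy colimit of its simplices, so passing to the limit over $\sigma$ gives
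\begin{equation}\label{eq:theta}
M(X_\G,L)\simeq\Theta(Q):=\fib\Big(Q(X)\to\lim_{\emptyset\neq\tau\in\Ev}Q(Z_\tau)\Big).
\end{equation}
The filtration by the size of $\tau$ has graded pieces $\bigoplus_{|\tau|=p}\Sigma^{-p}Q(Z_\tau)$. Applying $\KW$ yields the spectral sequence. \qed

\subsection{Linear arrangements}

Let $V$ be an affine space over $S$. Assume that $\G$ is obtained by base change from a building set of linear subspaces over a field, or that $\G=\B$. For a flat $Z\ne V$, let $\Ev_Z\subset\Ev$ be the subcomplex of those $\sigma$ with $Z_\sigma\supset Z$, and let $\partial\Ev_Z$ consist of those with $Z_\sigma\supsetneq Z$. Define finite pointed complexes
\[ C_Z=\Sigma\big(|\Ev_Z|_+/|\partial\Ev_Z|_+\big),\qquad C_V=S^0. \]
Thus $C_Z$ has one cell of dimension $|\sigma|$ for each even nested set with $Z_\sigma=Z$. Let $C_Z^\vee$ be its Spanier--Whitehead dual. Let $\mathbf L(S)$ be the spectrum of maps from $\one$ to $\KW$, so that $\pi_j\mathbf L(S)=W^{-j}(S)$.

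\begin{theo}\label{thm:linear}
With $Z$ running over the flats, we have
\[ M(V_\G)\simeq\bigoplus_Z\Sigma^{\codim Z}C_Z^\vee\wedge\one,\qquad W^i(V_\G)\cong\bigoplus_Z\pi_{\codim Z-i}\big(C_Z\wedge\mathbf L(S)\big). \]
\end{theo}

\begin{proof}
We split the functor $Q$, following the idea of Ziegler--\v Zivaljevi\'c \cite{ZZ}. Let $V_Z$ be the complement in $V$ of the flats strictly contained in $Z$, and put $Z^\circ=Z\cap V_Z$.

We first show that $M(Z^\circ)\to\one$ has a section, although $Z^\circ$ may have no $S$-point. By our assumption there are coordinates $y_1,\dots,y_d$ on $Z$ such that each smaller flat lies in a hyperplane whose non-zero coefficients are units. Along the curve $t\mapsto(t,t^2,\dots,t^d)$, the equation of such a hyperplane becomes $t^sg(t)$ with $g(0)$ a unit. So there is an open neighbourhood $O\subset\A^1$ of the zero section such that the curve maps $O\setminus0$ to $Z^\circ$. By Mayer--Vietoris, $M(O\setminus0)\simeq M(O)\times_\one M(\A^1\setminus0)$. The points $0$ and $1$ give the section.

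For an object $C$, let $\delta_Z(C)$ be the functor on flats with value $C$ at $Z$ and zero elsewhere. Put $c=\codim Z$. On the flats $Y\subset Z$, consider the functor sending $Y$ to the cofibre of $M(V_Z\setminus Y)\to M(V_Z)$. It maps to $Q$, it vanishes for $Y\ne Z$, and its value at $Z$ is $\Sigma^cM(Z^\circ)$. Its left Kan extension to all flats is the extension by zero. Using the section we get maps
\[ \delta_Z(\Sigma^c\one)\to\delta_Z(\Sigma^cM(Z^\circ))\to Q, \]
whose composite is an equivalence at $Z$. Therefore $Q\simeq\bigoplus_Z\delta_Z(\Sigma^{\codim Z}\one)$.

For $Z\ne V$, the limit of $\delta_Z(C)(Z_\tau)$ over the non-empty $\tau\in\Ev$ is the fibre of $C^{|\Ev_Z|}\to C^{|\partial\Ev_Z|}$. So $\Theta(\delta_Z(C))\simeq C_Z^\vee\wedge C$, and this also holds for $Z=V$. The theorem follows from \eqref{eq:theta}.
\end{proof}

\begin{remark}\label{rmk:lens}
If the origin belongs to $\G$, then $V_\G$ is a line bundle over the projective model of \cite{DP}, so the theorem applies to that model too. Its Witt groups can differ from its sheaf cohomology. Let $K$ be a combinatorial triangulation of the lens space $S^9/\mu_3$ with vertex set $J$. Let $\G$ consist of the coordinate subspaces $(\A^2)^I\subset(\A^2)^J$ for the faces $I$ of $K$, including the empty face. Then $C_0\simeq\Sigma^2|K|$, and the other $C_Z$ are spheres. Over $\R$, the torsion of $H^*(V_\G,\mathbf W)$ is therefore killed by $3$. But $\mathbf L(\R)[\frac12]\simeq KO[\frac12]$, and the $KO$-homology of this lens space contains $\Z/9$. So $W^*(V_\G)$ has elements of order $9$.
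\end{remark}

\section{Witt groups of the moduli space}

\subsection{The additive structure}

Write $\arcsin x=\sum a_jx^j/j!$. Let $b_d=\sum_\pi\prod_{I\in\pi}a_{|I|}$, where $\pi$ runs over the partitions of $\{1,\dots,n-1\}$ into $n-1-2d$ blocks of odd size.

\begin{lem}\label{lem:spheres}
We have $M(\Mb_{0,n})\simeq\bigoplus_d(\Sigma^d\one)^{b_d}$ and $\sum_db_dt^d=P_n(t)$.
\end{lem}

\begin{proof}
By (M1) we may apply Theorem \ref{thm:linear} to $\B$. Let $Z$ be the flat of a partition $\pi$. If a block has even size, then $C_Z$ is a point. Otherwise $C_Z\simeq\bigwedge_I\Sigma^2|\mathcal T_I|$. Here $I$ runs over the blocks with at least three elements, $\mathcal T_I$ is the complex of nested families of proper subsets of $I$ of odd size at least three, and the empty space counts as $S^{-1}$.

The simplices of $\mathcal T_I$ are the rooted trees with leaf set $I$ in which each inner vertex has an odd number, at least three, of children. For $|I|=2r+1$ this complex is pure of dimension $r-2$ and shellable \cite{TZ}, so it is a wedge of spheres of that dimension. Let $g(x)$ be the exponential generating function of these trees, with weight $-1$ for each inner vertex. Removing the root gives $g=x-(\sinh g-g)$, so $g=\operatorname{arcsinh}x$. Hence the number of spheres is $a_{2r+1}$. If $\codim Z=2d$, then $C_Z$ is a wedge of $\prod_Ia_{|I|}$ spheres of dimension $d$, which proves the first claim.

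Write $y=\exp(u\arcsin x)=\sum p_j(u)x^j/j!$, so that $p_{n-1}=\sum_db_du^{n-1-2d}$. The equation $(1-x^2)y''-xy'=u^2y$ gives $p_{j+2}=(u^2+j^2)p_j$, with $p_0=1$ and $p_1=u$. This proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}}

Let $e\in R^1(\PS^1)$ be the class of the map $M(\PS^1)\to\Th(N_{\{0\}})=\Sigma\one$. Then $1,e$ is a basis of $R^*(\PS^1)$ over $R^*(S)$.

Elementary matrices are $\A^1$-homotopic to the identity, so $SL_2(\Z)$ fixes $e$. Thus $e$ can be supported at any one of $0,1,\infty$. It follows that $e^2=0$ and that $e$ vanishes at each of these three points. For the same reason, $\operatorname{diag}(-1,1)$ acts on $\Th(\SO^2)=\Sigma\one\wedge\Sigma\one$ as the exchange of the two factors, which is $-1$. Hence $g^*e=\det(g)\,e$ for $g\in PGL_2(\Z)$. Transpositions act on $\Mb_{0,4}$ with determinant $-1$, so the classes
\[ \omega_{ijkl}:=\phi_{ijkl}^*e\in R^1(\Mb_{0,n}) \]
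are antisymmetric and have square zero.

Let $T$ be a rooted tree with leaves $1,\dots,n-1$ whose inner vertices have two or three children. Attach the marking $n$ to the root. This defines a closed stratum $\Gamma_T\subset\Mb_{0,n}$, which is a product of copies of $\PS^1$ indexed by the ternary vertices $v$. The ring $R^*(\Gamma_T)$ is the exterior algebra over $R^*(S)$ on the corresponding classes $e_v$. By (M3),
\begin{equation}\label{eq:restrict}
\omega_{ijkl}|_{\Gamma_T}=\begin{cases}\pm e_v&\text{if $i,j,k,l$ lie in four different directions from $v$,}\\0&\text{if there is no such vertex.}\end{cases}
\end{equation}
The same formula, with the same signs, holds for the cross-ratio classes in the singular cohomology of the real points, because $g\in PGL_2(\Z)$ has degree $\det g$ on $\PS^1(\R)$.

For $x\in R^*(\Mb_{0,n})$, let $\langle x,T\rangle$ be the coefficient of the top monomial $\prod_v e_v$ in $x|_{\Gamma_T}$. Proposition \ref{prop:forests} in the appendix provides $\sum_db_d$ monomials $\nu_B$ in the $\omega_{ijkl}$ and as many trees $T_B$, such that the matrix $\langle\nu_{B'},T_B\rangle$ is triangular with diagonal entries $\pm1$. By Lemma \ref{lem:spheres}, $R^*(\Mb_{0,n})$ is free of rank $\sum_db_d$. Over a graded-commutative ring a one-sided inverse of a square matrix is two-sided, since the commutators generate a locally nilpotent ideal. So the $\nu_B$ form a basis, and the restriction
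\[ R^*(\Mb_{0,n})\to\bigoplus_TR^*(\Gamma_T) \]
is injective.

By \eqref{eq:restrict}, the restriction to $\Gamma_T$ of a defining relation of $\Lambda_n$ is the image of an element of the exterior algebra over $\Z$ on the $e_v$, and this element does not depend on $R$. It is zero, because the relation holds in $H^*(\Mb_{0,n}(\R),\mathbb Q)$ by \cite[Theorem 2.9]{EHKR}. So the relation holds in $R^*(\Mb_{0,n})$. We obtain a surjection of algebras $R^*(S)\otimes\Lambda_n\to R^*(\Mb_{0,n})$. Both sides are free modules of rank $P_n(1)$, so it is an isomorphism. For $R=\KW$ this is the statement on Witt groups. \qed

\subsection{Twisting by boundary divisors}

\begin{lem}\label{lem:vanish}
If $|F|$ is odd, then $\Th(N_{D_F})=0$.
\end{lem}

\begin{proof}
By (M2) and Zariski descent on the second factor of $D_F$, it suffices to show that $\Th(\mathbb T_n)=0$ on $\Mb_{0,n}$ for even $n\ge4$. Let $V^\times=V\setminus0$, and let $\B^\times$ be the building set on $V^\times$ cut out by the members of $\B$ other than the origin. By (M1) we must show that $M(V^\times_{\B^\times})\to M(V_\B)$ is an equivalence.

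The origin has even codimension $n-2$ and can be added to every nested set. So $\Ev(\B)=\Ev(\B^\times)\times\{0<1\}$. By \eqref{eq:zigzag}, our map is the limit over $\tau\in\Ev(\B^\times)$ of the maps $M(V^\times_\tau)\to M(V_{\tau\cup\{0\}})$. By Proposition \ref{prop:even}, both sides receive an equivalence from $M(U_{\tau\cup\{0\}})$.
\end{proof}

Let $\F$ be a family of pairwise crossing subsets $F\subset\{1,\dots,n\}$ of odd size, with $3\le|F|\le n-2$. Then $D=\coprod_{F\in\F}D_F$ is a smooth divisor. The rule (M3) defines a graded homomorphism
\[ \rho:\Lambda_n\to\bigoplus_{F\in\F}\Lambda_{F\cup*}\otimes\Lambda_{F^c\cup*}. \]
Its $F$-component is the ring homomorphism which kills $\omega_{ijkl}$ if exactly two indices lie in $F$, and otherwise sends it to the corresponding generator of one factor. (It is well defined because the target is torsion free and the rule describes restriction in the rational cohomology of the real points.)

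\begin{Prop}\label{prop:twist}
The object $M(\Mb_{0,n},\SO(D))$ is the cofibre of $M(D)\to M(\Mb_{0,n})$. It is a direct sum of suspensions of $\one$ and of Moore spectra, with one summand $\Sigma^d\one/m$ for each invariant factor $m>1$ of $\rho$ in degree $d$.
\end{Prop}

\begin{proof}
Let $p:\Mb_{0,n}\to S$ be the projection, $\iota$ the embedding of $D$, and $j$ the embedding of its complement $U$. We use the six operations \cite{Ayoub}. For a line bundle $L$ we have $\Th(L)=p_!\Sigma^Lp^!\one$. The localization sequence $\iota_*\iota^!\to\mathrm{id}\to j_*j^*$ gives a cofibre sequence
\[ \Th(L|_D)\to\Th(L)\to p_!j_*\Sigma^{L|_U}j^*p^!\one \]
in $\mathrm{SH}(S)$. The last term depends only on $L|_U$, so it is the same for $\SO(D)$ and for $\SO$. For $L=\SO(D)$, the first term vanishes after inverting $\eta$, by Lemma \ref{lem:vanish}. This proves the first assertion.

By Lemma \ref{lem:spheres} and Theorem \ref{thm:ring} with $R=\one$, a homogeneous $\Z$-basis of $\Lambda_n$ identifies $M(\Mb_{0,n})$ with a sum of suspensions of $\one$. Likewise a homogeneous basis of the target of $\rho$ identifies $M(D)$ with such a sum. By (M3), the map $M(D)\to M(\Mb_{0,n})$ is then the transpose of the integer matrix of $\rho$. Choose the bases so that this matrix is in Smith normal form in each degree.
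\end{proof}

For Witt groups, the first assertion says that $W^i(U)\cong W^i(\Mb_{0,n})$ and that the connecting homomorphism $W^i(U)\to W^i(D)$ for the twist $\SO(D)$ becomes the restriction to $D$. Compare \cite[Lemma 4.2]{BC} and the appendix of \cite{HMX}.

Let $K_\F$ be the two-dimensional complex on $\{1,\dots,n\}$ which has all edges, and whose triangles are the triples that meet both $F$ and $F^c$ for every $F\in\F$.

\begin{lem}\label{lem:H1}
The cokernel of $\rho$ in degree one is the direct sum of $H_1(K_\F,\Z)$ and a free abelian group.
\end{lem}

\begin{proof}
Let $C_*$ be the simplicial chain complex of the full simplex on $\{1,\dots,n\}$, with cycles $Z_*$. The linear relation of $\Lambda_n$ is the boundary of a $4$-simplex. So $\omega_{ijkl}\mapsto\partial[ijkl]$ identifies $\Lambda_n^1=C_3/\partial C_4$ with $Z_2$. The component $\Lambda^1_n\to\Lambda^1_{F\cup*}$ of $\rho$ is induced by the simplicial map which collapses $F^c$ to $*$.

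The simplex on $F\cup*$ is a cone. Discarding the triangles through $*$ therefore identifies its $2$-cycles with the $2$-chains of the simplex on $F$. The same applies to $F^c$. So in degree one, $\rho$ lists the coefficients of a $2$-cycle on the triples contained in $F$ or in $F^c$, for each $F\in\F$. It is thus the composite of $Z_2\to C_2/C_2(K_\F)$ with a split injection of free abelian groups. The cokernel of the first map is
\[ C_2/\big(Z_2+C_2(K_\F)\big)\cong Z_1/\partial C_2(K_\F)=H_1(K_\F,\Z).\qedhere \]
\end{proof}

\begin{lem}\label{lem:colour}
Let $K$ be a two-dimensional simplicial complex with $a\ge6$ vertices and $b$ triangles. Let $h\ge a+b$ be odd, and put $n=2h$. There is a family $\F$ as above such that $H_1(K_\F,\Z)$ is the direct sum of $H_1(K,\Z)$ and a free abelian group.
\end{lem}

\begin{proof}
Divide each triangle of $K$ into three by a new vertex at its centre. Label the $a+b$ vertices of the resulting complex $K'$ by distinct elements of $\{1,\dots,n\}$. Consider the partitions $\{F,F^c\}$ with $|F|=h$ for which no triangle of $K'$ lies in $F$ or in $F^c$, and let $\F$ contain one part of each. Distinct partitions into equal halves cross, and $h$ is odd, so $\F$ is a family of the required kind.

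We claim that $K_\F$ and $K'$ have the same triangles. Those of $K'$ lie in $K_\F$ by construction. Let $t$ be any other triple. Colour $t$ red, and colour the vertices of $K$ outside $t$ blue. Give each centre outside $t$ the colour opposite to that of the majority of its three corners.

A triangle of $K'$ consists of a centre $z$ and two of its corners $x,y$. If $z\notin t$ and $x,y$ have the same colour, this is the majority colour, so $z$ has the other one. If $z\in t$, then $x$ and $y$ are not both red, since $t\ne\{x,y,z\}$. So no triangle of $K'$ has a single colour. At least three vertices of $K$ are blue, so each colour has been used at most $a+b\le h$ times. We can therefore colour the remaining elements so that both colours occur $h$ times. This gives a partition from $\F$ with $t$ inside one part, which proves the claim.

Thus $K_\F$ is obtained from $K'$ by adding vertices and edges, and this changes $H_1$ only by a free summand.
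\end{proof}

\subsection{Proof of Theorem \ref{thm:torsion}}

Let $K$ have the vertices $x_i$ for $i\in\Z/3$, the vertices $y_i$ for $i\in\Z/3m$, and one more vertex $z$. Its triangles are
\[ \{x_i,x_{i+1},y_i\},\qquad\{x_{i+1},y_i,y_{i+1}\},\qquad\{y_i,y_{i+1},z\}\qquad(i\in\Z/3m). \]
This is a disc attached to a circle by a map of degree $m$, so $H_1(K,\Z)=\Z/m$. It has $3m+4$ vertices and $9m$ triangles, and we take $h=12m+5$. For $m=2$ we may instead use the real projective plane with $6$ vertices and $10$ triangles, and take $h=17$.

By Lemmas \ref{lem:colour} and \ref{lem:H1} and Proposition \ref{prop:twist}, the spectrum $\Sigma\one/m$ is a direct summand of $M(\Mb_{0,2h},\SO(D))$. For $n>2h$, pull back $\SO(D)$ along the forgetful map $\Mb_{0,n}\to\Mb_{0,2h}$. This map has a section, so the summand persists.

Now let $R$ be either of the two spectra of Theorem \ref{thm:KW} over $\Bbbk$. Then $R^0(\Bbbk)=W(\Bbbk)$ and $R^1(\Bbbk)=0$. Hence $R^2(\Sigma\one/m)=W(\Bbbk)/m$, as asserted.

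In negative degrees, $\mathbf K_j^{MW}=\mathbf W$ and $\eta$ is invertible. So Hennig's conjecture would make $H^2(\Mb_{0,n},\mathbf W(L))$ a direct sum of copies of $W(\Bbbk)$. Over $\R$ it would be a free abelian group, but it contains $\Z/m$. \qed

\begin{remark}
Let $m$ be odd and $\Bbbk=\R$. After inverting $2$, the sheaf $\mathbf W(L)$ is a direct summand of $\mathbf K_j^{MW}(L)$ for every $j$. So the Chow--Witt group $\widetilde{CH}{}^2(\Mb_{0,n},L)$ also has an element of order $m$, whereas the conjecture predicts that it is torsion free.

Real realization sends $\eta$ to a map of degree $\pm2$. Hence $H_1(\Mb_{0,n}(\R),\Z(L))$ has an element of order $m$ as well. Thus torsion of every odd order occurs in the homology of double covers of the manifolds $\Mb_{0,n}(\R)$, although by \cite{Rains} none occurs in the homology of these manifolds themselves.
\end{remark}

\appendix
\section{Triangle forests}

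Here we construct the monomials and trees used in the proof of Theorem \ref{thm:ring}. Basic triangle forests, and the strategy of pairing them triangularly with strata, are due to \cite{EHKR}. We prove the statement in the form that we need.

A \emph{basic tree} on a non-empty finite ordered set $I$ is a set of triples in $I$, defined recursively. If $|I|=1$, it is empty. Otherwise let $a<b$ be the two smallest elements. Choose a third element $c$, a partition $I=I_1\sqcup I_2\sqcup I_3$ with $a\in I_1$, $b\in I_2$, $c\in I_3$, and basic trees $B_j$ on the $I_j$. Then
\[ B=\big\{\{a,b,c\}\big\}\cup B_1\cup B_2\cup B_3 \]
is a basic tree. It has $(|I|-1)/2$ triples, and they connect $I$. All the choices can be recovered from $B$, since the $I_j$ are the connected components left after removing the only triple containing both $a$ and $b$.

We attach to $B$ a rooted ternary tree $T_B$ with leaf set $I$. If $|I|=1$, it is a leaf. Otherwise take $T_{B_3}$ and replace its leaf $c$ by a vertex whose three children are $T_{B_1}$, $T_{B_2}$ and the leaf $c$.

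A \emph{basic forest} $B$ is a partition of $\{1,\dots,n-1\}$ with a basic tree on each block. Define $T_B$ by joining the ternary trees of the blocks along any binary tree. Put $\nu_B=\prod_{\{a,b,c\}\in B}\omega_{abcn}$, which is defined up to sign.

\begin{Prop}\label{prop:forests}
There are $b_d$ basic forests with $d$ triples. For a suitable ordering of the basic forests, the matrix $\langle\nu_{B'},T_B\rangle$ is triangular with diagonal entries $\pm1$.
\end{Prop}

\begin{proof}
By the recursion, the exponential generating function $f$ of basic trees satisfies $f''=f'\cdot f'\cdot xf'$, with $f(0)=0$ and $f'(0)=1$. So $f=\arcsin x$, which proves the first claim.

Say that $B'$ \emph{fits} a tree $T$ if its triples correspond bijectively to the ternary vertices of $T$, in such a way that each triple has one element below each child of its vertex. By \eqref{eq:restrict}, $\langle\nu_{B'},T\rangle$ is $\pm1$ if $B'$ fits $T$, and is zero otherwise. By induction, $B$ fits $T_B$. It remains to show that the relation ``$B'$ fits $T_B$'' has no cycles other than loops.

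Suppose that $B'$ fits $T_B$. By induction from the leaves, the triples assigned to a ternary vertex and to the vertices below it connect all leaves below that vertex. In particular $B'$ and $B$ have the same blocks. So it suffices to treat basic trees on one set $I$, and we use induction on $|I|$.

Let $c',I'_j,B'_j$ be the data of $B'$. The triple $\{a,b,c'\}$ must be assigned to the vertex of $T_B$ at which $a$ and $b$ separate, so $c'=c$. The triples assigned to the vertices of $T_{B_1}$ connect $I_1$, so $I_1\subset I_1'$. Likewise $I_2\subset I_2'$. Hence either $|I_3'|<|I_3|$, or else $I_j'=I_j$ and $B_j'$ fits $T_{B_j}$ for $j=1,2,3$. Along a cycle only the second case can occur. By induction each $B_j$ is then constant along the cycle, and so is $B$.
\end{proof}

\end{document}
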